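\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,a4wide}

\newtheorem{neu}{}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Thm}[neu]{Theorem}
\newtheorem{Prop}[neu]{Proposition}
\theoremstyle{definition}
\newtheorem{Lemma}[neu]{Lemma}
\newtheorem{Rmk}[neu]{Remark}
\newtheorem{Def}[neu]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\om}{\omega}
\newcommand{\per}{\nu_{\mathrm{per}}}
\numberwithin{equation}{section}

\begin{document}
\title{Arithmetic estimates for Hamiltonian periodic points}
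\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show under mild assumptions that a Hamiltonian diffeomorphism of a closed monotone symplectic manifold has more periodic points than the minimal Chern number, unless a certain order in quantum cohomology splits over the integers. Among monotone toric manifolds and flag manifolds the only exception is projective space.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\om)$ be a closed connected monotone symplectic manifold of dimension $2n$ with minimal Chern number $N$. We scale $\om$ so that $\om(\pi_2(M))=\Z$ and $c_1=N[\om]$ on $\pi_2(M)$. A periodic point of $\phi\in\Ham(M)$ is a point fixed by $\phi^k$ for some $k\geq1$. We write $\per(\phi)$ for the number of these points. No non-degeneracy is assumed and points are counted without multiplicity.

\begin{Def}\label{def:basic}
Let $\K$ be $\Z$, $\Q$ or $\F_p$.
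\begin{enumerate}
\item We write $\QH(\K):=\HH^*(M;\K)[q,q^{-1}]$, with $|q|=2N$, for the quantum cohomology and $*$ for its product. The part of degree zero is denoted by $\QH^0(\K)$.
\item Let $\D_\Q\subset\QH^0(\Q)$ be the unital subalgebra generated by the products
\[
q^{-1}a_1*\ldots*a_N,\qquad a_1,\ldots,a_N\in\HH^2(M;\Q)\;.
\]
The \emph{divisor order} of $M$ is the ring $\D:=\D_\Q\cap\QH^0(\Z)$.
\item $M$ is called \emph{admissible} if $\HH^*(M;\Z)$ is torsion-free and, in case $N\geq2$, some class in $\HH^2(M;\Q)$ is not nilpotent in $\QH(\Q)$.
\end{enumerate}
\end{Def}

\begin{Theorem}\label{thm:main}
Let $M$ be admissible. If some $\phi\in\Ham(M)$ satisfies $\per(\phi)\leq N$ then there is a ring isomorphism
\begin{equation}
\D\cong\Z\times\ldots\times\Z\;.
\end{equation}
\end{Theorem}

This conclusion is very restrictive, and we deduce the following estimate.

\begin{Theorem}\label{thm:applications}
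Every $\phi\in\Ham(M)$ satisfies
\begin{equation}
\per(\phi)\geq N+1
\end{equation}
provided that one of the following conditions holds.
\begin{enumerate}
\item $M$ is a monotone toric manifold other than $\CP^n$.
\item $M$ is a flag manifold $G/P$ other than $\CP^n$, with its monotone homogeneous form.
\item $M$ is admissible, $N=1$, and either $\QH^0(\Q)$ is semisimple or $\HH^{\mathrm{even}}(M;\Q)$ is generated by $\HH^2(M;\Q)$.
\item $M$ is admissible and for some $a\in\HH^2(M;\Z)$ and some $j\geq1$ the cup power $a^{Nj}$ is not divisible by $j!$ in $\HH^*(M;\Z)$.
\end{enumerate}
\end{Theorem}

\begin{Rmk}
Lusternik--Schnirelmann theory gives $N$ fixed points whenever a class of degree two is not nilpotent, see Floer \cite{Fl}, Schwarz \cite{Sc} and Ginzburg--G\"urel \cite{GG09}. For fixed points this cannot be improved in general. There are Hamiltonian diffeomorphisms with two fixed points on $S^2\times S^2$ \cite{Ji} and with three fixed points on the quadric threefold \cite{OA}. Further counterexamples to the degenerate Arnold conjecture can be found in \cite{BK,One}. In particular, Theorem \ref{thm:applications} is false for fixed points. Irrational rotations of $\CP^n$ have exactly $N=n+1$ periodic points, so the exception in (1) and (2) is necessary.
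\end{Rmk}

\begin{Rmk}
The Conley conjecture \cite{Gi} fails for toric manifolds and flag manifolds, since they carry rotations with finitely many periodic points. Shelukhin's theorem \cite{Sh22} produces periodic points when the total rank of the local Floer cohomology of the fixed points exceeds the sum of the Betti numbers. It says nothing about a few degenerate fixed points which together carry exactly the cohomology of $M$. This is the situation treated here.
\end{Rmk}

\begin{Rmk}
Our starting point is the cup-length estimate of Albers and Momin \cite{AM} for leaf-wise intersections, which needs a bound on the Hofer norm. Suppose that $\Sigma\to M$ is a prequantization bundle, regarded as a hypersurface in its symplectization, and that $\psi$ is an equivariant lift of $\phi$. The leaves containing a leaf-wise intersection of some iterate of $\psi$ are the fibers over the periodic points of $\phi$. Theorem \ref{thm:applications} counts such leaves with no bound on the Hofer norm.
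\end{Rmk}

\begin{Rmk}
It is natural to ask whether $\per(\phi)$ always exceeds the cup-length of $M$. We do not prove this. Theorem \ref{thm:applications} reaches the cup-length bound only if $N=n$. We also do not know whether any admissible manifold with $N\leq n$ satisfies the conclusion of Theorem \ref{thm:main}.
\end{Rmk}

\begin{Rmk}
Comparing the equivariant pair-of-pants product at a fixed point with a quantum Steenrod operation is an idea of \c{C}ineli--Ginzburg--G\"urel \cite{CGG} and Shelukhin \cite{Sh21}, who apply it to the class of a point. The exclusion of finite bars follows \cite{Sh22} and the use of augmented actions follows \cite{GG09}. We apply the comparison to nilpotent multiplication operators, for every prime. This shows that $\D$ is unramified everywhere, and Minkowski's theorem on discriminants finishes the proof.
\end{Rmk}

\section{Periodic points and the action functional}\label{sec:action}

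Let $H$ be a one-periodic Hamiltonian with finitely many contractible one-periodic orbits. We denote by $H^k$ its $k$-th iterate, by $\bar x$ an orbit $x$ with a capping, and by $\A(\bar x)$ its action. Signs are chosen so that the differential of Floer cohomology increases the action and recapping by $q$ increases it by $1$. The set of all actions is the spectrum of $H$. For an interval $I$ with endpoints outside the spectrum we have the filtered group $\HF^I(H;\K)$. The PSS isomorphism identifies $\HF^\R(H;\K)$ with $\QH(\K)$.

If $I$ contains a single point $a$ of the spectrum then $\HF^I(H;\K)$ is the direct sum of the local Floer cohomologies $\HF(\bar x;\K)$ with $\A(\bar x)=a$. The mean index $\Delta$ is normalized so that $\HF(\bar x;\K)$ is supported in the degrees $[\Delta(\bar x),\Delta(\bar x)+2n]$. Then
\begin{equation}
\Delta(q\bar x)=\Delta(\bar x)+2N,\qquad\Delta(\bar x^k)=k\Delta(\bar x),\qquad\A(\bar x^k)=k\A(\bar x)\;.
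\end{equation}

\begin{Def}
The \emph{augmented action} of $x$ is $\ell(x):=\A(\bar x)-\Delta(\bar x)/2N$. It does not depend on the capping. We denote by $F^t(H;\K)\subset\QH(\K)$ the image of $\HF^{(t,\infty)}(H;\K)$. For a homogeneous class $y\neq0$ we set $c(y):=\sup\{t\mid y\in F^t(H;\K)\}$, and $c(0):=\infty$.
\end{Def}

We use the following known results, in which $\K$ is a field.

\begin{Thm}\label{thm:known}$ $
\begin{enumerate}
\item \cite{GG09} For homogeneous $y\neq0$ there is a capped orbit $\bar x$ with $\A(\bar x)=c(y)$ whose local Floer cohomology is non-zero in degree $|y|$.
\item \cite{Sc}, \cite[Proposition 6.2]{GG09} If $a\in\HH^{\geq1}(M;\Q)$ and $y\neq0$ then $c(a*y)>c(y)$.
\item \cite{GG10} If all iterates of $x$ are isolated then $\dim\HF(\bar x^k;\K)$ is bounded in $k$.
\item \cite[Theorem D]{Sh22} Let $\beta(H)$ be the sum of the lengths of the finite bars, taken modulo recapping, in the barcode of $H$ over $\F_p$. If $H^p$ has finitely many contractible one-periodic orbits then $\beta(H^p)\geq p\beta(H)$.
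\end{enumerate}
\end{Thm}

\emph{Until the end of section \ref{sec:proof_main} we assume that $M$ is admissible and that $\per(\phi)\leq N$.} After passing to an iterate we may assume that $\phi=\phi^1_H$ and that, for every $k$, the contractible one-periodic orbits of $H^k$ are the $k$-th iterates of those of $H$. There are at most $N$ of them.

\begin{Lemma}\label{lem:levels}
All contractible orbits of $H$ have the same augmented action.
\end{Lemma}

\begin{proof}
For $N=1$ there is only one orbit. Otherwise let $a\in\HH^2(M;\Q)$ be non-nilpotent and set $b_j:=c(a^{*j})$. By Theorem \ref{thm:known} (1) there are capped orbits $\bar x_j$ of action $b_j$ with
\begin{equation}\label{eqn:carrier}
\ell(x_j)-\tfrac nN\leq b_j-\tfrac jN\leq\ell(x_j)\;.
\end{equation}
The sequence $b_j$ is strictly increasing and a half-open unit interval contains at most $N$ points of the spectrum. Hence the numbers $b_{j+N}-b_j-1$ are non-negative. They lie in a discrete set, and by \eqref{eqn:carrier} their sum is finite. So they vanish for large $j$. For such $j$ the numbers $b_j,\ldots,b_{j+N-1}$ are distinct modulo $1$, which means that $x_j,\ldots,x_{j+N-1}$ are all the orbits. By \eqref{eqn:carrier} any two augmented actions differ by at most $2+n/N$. The same bound holds for $H^k$, and $\ell(x^k)=k\ell(x)$.
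\end{proof}

We add a constant to $H$ so that $\ell=0$. Then for all capped orbits of all iterates
\begin{equation}\label{eqn:action_index}
\A(\bar x)=\Delta(\bar x)/2N\;.
\end{equation}

\begin{Lemma}\label{lem:no_bars}
For all $k$, $t$ and $\K$ the map $\HF^{(t,\infty)}(H^k;\K)\to\QH(\K)$ is injective. Moreover, $F^t(H^k;\Z)$ is a direct summand of $\QH(\Z)$ and $F^t(H^k;\K)=F^t(H^k;\Z)\otimes\K$.
\end{Lemma}

\begin{proof}
Let $\K=\F_p$. A finite bar of $H^k$ joins the actions of two capped orbits which have non-zero local cohomology in consecutive degrees. By \eqref{eqn:action_index} its length is at most $(2n+1)/2N$. The number of bars modulo recapping is bounded in $k$ by Theorem \ref{thm:known} (3). Thus $\beta(H^k)$ is bounded, and $\beta(H^{kp^j})\geq p^j\beta(H^k)$ forces $\beta(H^k)=0$. This is the asserted injectivity over $\F_p$.

The integral Floer complex is free and finitely generated in each degree, and $\QH(\Z)$ is free. By the universal coefficient theorem the map $\HF^{(t,\infty)}(H^k;\Z)\to\QH(\Z)$ is injective after tensoring with any $\F_p$. Therefore its source is free and the map is a split injection. The remaining claims follow, again by universal coefficients.
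\end{proof}

\begin{Prop}\label{prop:preserves}
Multiplication by an element of $\D$ preserves $F^t(H^k;\F_p)$ for all $k$, $t$ and $p$.
\end{Prop}

\begin{proof}
Over $\Q$, each multiplication by a class of degree two moves $c(y)$ to a strictly larger point of the spectrum, or to $\infty$. After $N$ multiplications $c(y)$ has increased by at least $1$. Hence the generators of $\D_\Q$ preserve $F^t(H^k;\Q)$. By Lemma \ref{lem:no_bars} the ring $\D$ preserves $F^t(H^k;\Z)=F^t(H^k;\Q)\cap\QH(\Z)$ and therefore its reduction modulo $p$.
\end{proof}

\section{Equivariant Floer cohomology}\label{sec:equivariant}

In this section and the next one we fix a prime $p$ and use coefficients in $\F_p$. Let $G=\Z/p$ and $\RR=\HH^*(BG)$. This ring is generated by classes $\theta$ and $u$ of degrees one and two, where $\theta^2=u$ for $p=2$ and $\theta^2=0$ otherwise.

Set $\varepsilon:=1/(100np)$. By Dirichlet's theorem there is an iterate $K=H^k$ with the following property. Every contractible orbit $x$ of $K$ has a capping $\bar x$ with $|\Delta(\bar x)|<\varepsilon$, and every Floquet multiplier of $x$ on the unit circle has argument in $(-\varepsilon,\varepsilon)$. We fix $K$ and these cappings.

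The group $G$ acts on the Floer theory of $K^p$ by rotating loops. We recall the resulting structure from Seidel \cite{Se15} and Shelukhin--Zhao \cite{SZ}, see \cite{Sh22,AS} for the monotone case. The filtered equivariant groups $\HF^I_G(K^p)$ are graded $\RR$-modules. They come with forgetful maps $\rho$ to $\HF^I(K^p)$ and with natural spectral sequences
\begin{equation}\label{eqn:ss}
\HF^I(K^p)\otimes\RR\Longrightarrow\HF^I_G(K^p)\;.
\end{equation}
For $I=\R$ we take the direct limit over the intervals $(t,\infty)$. The equivariant PSS isomorphism identifies it with $\QH_G:=\QH\otimes\RR$, and in this case \eqref{eqn:ss} degenerates. We abbreviate the local groups by
\[
V_x:=\HF(\bar x),\qquad E_x:=\HF_G(\bar x^p)\;.
\]

\begin{Thm}[\cite{Se15,SZ,Sh22}]\label{thm:pants}
The equivariant pair-of-pants product defines maps
\[
P:\HF^{(t,\infty)}(K)\longrightarrow\HF_G^{(pt,\infty)}(K^p)
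\]
which multiply degrees by $p$, are compatible with changing $t$, satisfy $P(qy)=q^pP(y)$, and are additive after inverting $u$. On the graded pieces of the action filtration they induce the local products $P_x:V_x\to E_x$. The $\RR$-linear extension
\[
V_x\otimes\RR[u^{-1}]\longrightarrow E_x[u^{-1}]
\]
of $P_x$ is an isomorphism.
\end{Thm}

\begin{Lemma}\label{lem:free}
The groups $\HF_G^{(t,\infty)}(K^p)$ inject into $\QH_G$ and are finitely generated over $\RR[q]$. The graded module associated with this filtration of $\QH_G$ is $\gr\,\QH_G=\bigoplus_{x,j}q^jE_x$, and it is free over $\RR$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:no_bars} the spectral sequence \eqref{eqn:ss} for $I=(t,\infty)$ injects on its first page into the one for $I=\R$. So it degenerates, and the abutments inject. For a bounded interval $I=(t,t')$ the first page is a quotient of the one for $(t,\infty)$, so this spectral sequence degenerates as well. Finally, $\HF^{(t,\infty)}(K^p)$ is finitely generated over $\F_p[q]$.
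\end{proof}

The next proposition says that $P_x$ is triangular with respect to the degree, just like the total Steenrod power of a space.

\begin{Prop}\label{prop:local}
There is a decreasing filtration of $E_x$ by graded $\RR$-submodules $W^i_x$ with the following properties.
\begin{enumerate}
\item $W_x^i$ vanishes in degrees less than $i$, and $\rho$ is injective on its part of degree $i$.
\item The parts of degree $i$ of the modules $W^i_x$, $i\in\Z$, together generate $E_x$ over $\RR$.
\item $W_x^i$ is the intersection of $E_x$ with the $\RR[u^{-1}]$-span of $P_x(V_x^{\geq i})$.
\end{enumerate}
\end{Prop}

\begin{proof}
By continuation, the data $V_x$, $E_x$, $P_x$ and $\rho$ do not change under a deformation of the germ of $K$ during which $x$ and $x^p$ stay uniformly isolated. By the choice of $K$ no multiplier of $x$ is a non-trivial $p$-th root of unity. The deformations of \cite[Sections 3 and 4]{GG10} are therefore of this kind. They reduce us to a split germ
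\[
\delta g(w_1)+Q_t(w_2)\;.
\]
Here $g$ is a $C^2$-small autonomous function with an isolated critical point at the origin, $Q_t$ is quadratic and its time-one map has those multipliers of $x$ which differ from $1$, and $\delta\in(0,1]$ is arbitrary.

By the iteration formula for the Conley--Zehnder index, the index of $Q^j$ has the form $jm+m'$ for $1\leq j\leq p$, because no multiplier completes a turn in this range. The integer $m$ differs from the mean index $\Delta(\bar x)$ by less than $n\varepsilon$. Hence $m=0$, and $Q$ and $Q^p$ have the same index.

Next we perturb $g$. Fix a small ball around the origin in which $g$ has no other critical point, and a collar of its boundary. There is $c_0>0$, independent of $\delta$, such that a solution of the Floer, continuation or pair-of-pants equation for $\delta g$ which crosses this collar has energy at least $c_0\delta$. Indeed, for a solution $v$ of small energy the loops $\gamma=v(s,\cdot)$ are short. A short loop in the collar satisfies $\|\dot\gamma-\delta X_g(\gamma)\|_{L^2}\geq\mathrm{const}\cdot\delta$, since $\int\dot\gamma=0$ and $X_g\neq0$ there. Multiplying by $\|\partial_sv\|_{L^2}$ and integrating over $s$ gives the bound.

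Now choose a Morse function $g_1$ which agrees with $g$ outside a much smaller isolating block, which satisfies $p\,\|g_1-g\|_\infty\ll c_0$, and whose critical values are tiny compared with $c_0/p$. By the rearrangement theorem \cite[Section 4]{Mi} we can arrange that the action of a critical point is a strictly increasing function of its degree. The energy bound shows that $\delta g_1+Q$ computes the local data for every $\delta$. We take $\delta$ so small that all one-periodic and $p$-periodic orbits of $\delta g_1$ are critical points, with index given by the Morse index.

The local complexes of the first and of the $p$-th iterate now have the same generators in the same degrees, and both compute the shifted local Morse cohomology of $g$. Their action filtrations are the filtrations by degree. Let $C^i$ be spanned by the generators of degree $i$, and let $W_x^i\subset E_x$ be the image of the cohomology of the equivariant subcomplex on the generators of degree at least $i$. The spectral sequence of this filtration starts with $\bigoplus_iC^i\otimes\RR$. Its differentials are $\RR$-linear. The first one is the ordinary Floer differential, and the higher ones vanish on the generators for degree reasons. Thus
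\begin{equation}\label{eqn:graded_W}
W^i_x/W^{i+1}_x\cong\HF^i(\bar x^p)\otimes\RR\;,
\end{equation}
where $\HF^i$ denotes the part of degree $i$. This gives (1) and (2).

Since the product respects the action filtration we have $P_x(V_x^{\geq i})\subset W^i_x$. By Theorem \ref{thm:pants} and \eqref{eqn:graded_W} the span of the left-hand side has the same rank as $W^i_x[u^{-1}]$, so the two agree. As $E_x/W^i_x$ has no $u$-torsion, (3) follows.
\end{proof}

\section{Cohomology operations}\label{sec:operations}

The quantum Steenrod operation $\mathrm{QSt}:\QH\to\QH_G$ counts, equivariantly, spheres with $p$ inputs at the roots of unity and an output at $\infty$. This is the domain obtained from the $p$-legged pair of pants by gluing on PSS caps. Accordingly, the PSS isomorphisms identify $P$ with $\mathrm{QSt}$, see Wilkins \cite{Wi} for $p=2$ and \cite[Section 7]{AS} in general. Signs which depend only on the degree are irrelevant for us and are suppressed. Adding an input at $0$ produces the following operators.

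\begin{Thm}[Seidel--Wilkins \cite{SW}]\label{thm:SW}
For every homogeneous $z\in\QH$ of even degree there is an $\RR[q,q^{-1}]$-linear endomorphism $\Sigma_z$ of $\QH_G$ of degree $p|z|$ such that
\begin{equation}\label{eqn:SW}
\Sigma_z\big(P(y)\big)=P(z*y)\qquad\text{and}\qquad\rho(\Sigma_zY)=z^{*p}*\rho(Y)\;.
\end{equation}
Moreover, $\Sigma_z$ commutes with the quantum connection $Nu\,q\partial_q+c_1*$.
\end{Thm}

Here the operators of \cite{SW} are extended to negative powers of $q$ by the rule $\Sigma_{qz}=q^p\Sigma_z$.

\begin{Prop}\label{prop:reduced}
Let $z\in\QH^0$ preserve $F^t(K)$ for all $t$. If $z^{*p}=0$ then $z=0$.
\end{Prop}

\begin{proof}
Suppose that $z\neq0$ and set
\[
\sigma:=\min_y\big(c(z*y)-c(y)\big)\in[0,\infty)\;,
\]
where $y$ runs over the non-zero homogeneous classes. The minimum exists because the spectrum is finite modulo $1$. By Lemma \ref{lem:no_bars} the graded module associated with the action filtration of $K$ is $\gr\,\QH=\bigoplus_{x,j}q^jV_x$. Multiplication by $z$ induces on it a non-zero $q$-linear map $\bar z$ which raises the action by exactly $\sigma$.

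We claim that $\Sigma_z$ raises the action filtration of $K^p$ by at least $p\sigma$. By the finite generation in Lemma \ref{lem:free} its shift is bounded from below. Suppose that its minimal shift $\sigma'$ is less than $p\sigma$. Then $\Sigma_z$ induces a non-zero $\RR[q,q^{-1}]$-linear map of shift $\sigma'$ on $\gr\,\QH_G$. By \eqref{eqn:SW} the class $\Sigma_zP(y)$ has filtration at least $p\,c(y)+p\sigma$. So this map vanishes on the images of all $P_x$. These images span $\gr\,\QH_G$ after inverting $u$, and $\gr\,\QH_G$ has no $u$-torsion. Hence the map is zero, a contradiction.

Consequently $\Sigma_z$ induces a map $\bar\Sigma$ of shift $p\sigma$ on $\gr\,\QH_G$, which is intertwined with $\bar z$ by the local products. Since $z^{*p}=0$ we have $\rho\,\Sigma_z=0$. The groups $\HF^{(t,\infty)}(K^p)$ inject into $\QH$, so also $\rho\,\bar\Sigma=0$.

Choose a non-zero component $V_x\to q^jV_{x'}$ of $\bar z$ and write it as $q^j\zeta$. By \eqref{eqn:action_index}
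\[
0\leq\sigma=j+\frac{\Delta(\bar x')-\Delta(\bar x)}{2N}<j+\varepsilon\;,
\]
so $j\geq0$. Thus $\zeta:V_x\to V_{x'}$ has degree $s:=-2Nj\leq0$. Write the component $E_x\to q^{pj}E_{x'}$ of $\bar\Sigma$ as $q^{pj}S$. Then $S:E_x\to E_{x'}$ is $\RR$-linear of degree $ps$, and
\begin{equation}\label{eqn:intertwine}
S\circ P_x=P_{x'}\circ\zeta,\qquad\rho\circ S=0\;.
\end{equation}
The first identity and Proposition \ref{prop:local} (3) give $S(W^i_x)\subset W^{i+s}_{x'}$.

Let $Y\in W^i_x$ have degree $i$. Then $SY\in W^{i+s}_{x'}$ has degree $i+ps$. If $s<0$ this degree is less than $i+s$, so $SY=0$ by Proposition \ref{prop:local} (1). If $s=0$ then $SY$ lies in the part on which $\rho$ is injective, so $SY=0$ by \eqref{eqn:intertwine}. These elements $Y$ generate $E_x$, and therefore $S=0$. Since $P_{x'}$ is injective we obtain $\zeta=0$, contrary to the choice of $\zeta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof_main}

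The ring $\D$ is commutative and free of finite rank over $\Z$. By definition it is saturated in $\QH^0(\Z)$. Hence for every prime $p$ the ring $\D/p\D$ embeds into $\QH^0(\F_p)$.

Fix $p$ and choose the iterate $K$ as in section \ref{sec:equivariant}. By Proposition \ref{prop:preserves} every element of $\D/p\D$ preserves the action filtration of $K$. By Proposition \ref{prop:reduced} the ring $\D/p\D$ contains no non-zero element with vanishing $p$-th power, that is, it is reduced. A finite reduced $\F_p$-algebra is a product of finite fields, so its trace form is non-degenerate. Thus $p$ does not divide the discriminant of $\D$.

This holds for every prime, so the discriminant of $\D$ is $\pm1$. It follows that $\D_\Q$ is a product of number fields, that $\D$ is the product of their rings of integers, and that each of these fields has discriminant $\pm1$. By Minkowski's theorem the only such field is $\Q$. Hence $\D\cong\Z\times\ldots\times\Z$.\qed

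\section{Proof of Theorem \ref{thm:applications}}

We argue by contradiction and assume that $\per(\phi)\leq N$. In each case $M$ is admissible, as we check below in the first two cases. So $\D\cong\Z^r$ by Theorem \ref{thm:main}. In particular, every idempotent of $\D_\Q$ is integral.

\subsection*{Case (1)}
The cohomology of a toric manifold is torsion-free, and $\HH^2(M;\Z)$ is generated by the classes $D_1,\ldots,D_l$ of the toric divisors. In the monotone case each $D_i$ is, up to a power of $q$, the Seidel element of a circle action \cite{MT}. It is therefore invertible in $\QH(\Z)$ \cite{Se97}. In particular $M$ is admissible.

The elements $q^{-1}D_1^{*(N-1)}*D_i\in\D$ are units of $\QH^0(\Z)$. Since $\QH^0(\Z)$ is finite over $\D$, they are units of $\D\cong\Z^r$. So they are congruent to $1$ modulo $2$. Dividing by the unit $q^{-1}D_1^{*(N-1)}$ we find that all $D_i$ are congruent modulo $2$. Hence $b_2(M)=1$ and $M=\CP^n$.

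\subsection*{Case (2)}
The Schubert classes form a basis of $\HH^*(M;\Z)$ in which the quantum product has non-negative structure constants. By Cheong--Li \cite{CL} the matrix of multiplication by $c_1$ at $q=1$ is non-negative and irreducible. In particular $c_1$ is not nilpotent and $M$ is admissible.

The Schubert classes whose degree is divisible by $2N$, multiplied by suitable powers of $q$, form a basis of $\QH^0(\Z)$ which contains $1$. Multiplication by $c_1$ raises the degree by two. So any path between two such classes in the graph of the above matrix has length divisible by $N$. It follows that $X:=q^{-1}c_1^{*N}\in\D$ acts on $\QH^0$ by a non-negative irreducible matrix. By the Perron--Frobenius theorem it has a simple eigenvalue with a strictly positive eigenvector.

The idempotent $e\in\D$ belonging to this eigenvalue is a multiple of that eigenvector. It is a positive multiple because $e*e=e$. Its coefficients are integers, so $e=1+f$ where $f$ has non-negative coefficients. Now $e*e=e$ reads $f+f*f=0$, which forces $f=0$. Thus $\QH^0$ has rank one. This means $\HH^{2N}(M)=0$, that is, $N>n$. By the theorem of Kobayashi--Ochiai \cite{KO} we conclude $M=\CP^n$.

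\subsection*{Case (3)}
If $\HH^{\mathrm{even}}(M;\Q)$ is generated in degree two then $\QH^0(\Q)=\D_\Q\cong\Q^r$. So in either case $\QH^0(\Q)$ is semisimple.

We identify $\QH^0$ with $\HH^{\mathrm{even}}(M)$ by setting $q=1$. We use the same letter for an element and for multiplication by it. Put $h:=q^{-1}c_1$, and let $d:=-q\partial_q$, which is multiplication by $j$ on $\HH^{2j}(M)$. With respect to the Poincar\'e pairing all multiplication operators are self-adjoint, and $d+d^*=n$.

Let $e\in\QH^0(\F_p)$ be an idempotent. On even classes, $\Sigma_e=e+uq^{-1}R$ for some operator $R$, up to terms which involve $u^2$ or an odd power of $\theta$. The coefficient of $u$ in the last assertion of Theorem \ref{thm:SW} gives $[d,e]=[h,R]$. Suppose that $e$ and $e'$ are orthogonal idempotents on which $h$ acts by the scalars $\lambda$ and $\lambda'$. Multiplying by $e$ on the left and by $e'$ on the right we obtain
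\begin{equation}\label{eqn:offdiagonal}
e\,d\,e'=0\qquad\text{if }\lambda=\lambda'\text{ in }\F_p\;.
\end{equation}

Since $h\in\D\cong\Z^r$ we can write $h=\sum_\lambda\lambda e_\lambda$ with distinct integers $\lambda$ and orthogonal integral idempotents $e_\lambda$ whose sum is $1$. By semisimplicity there are infinitely many odd primes $p$ for which $\QH^0(\F_p)$ is a product of copies of $\F_p$. For such $p$ a primitive idempotent $f$ is a self-adjoint projector of rank one, so $d+d^*=n$ gives $f\,d\,f=\frac n2f$. Together with \eqref{eqn:offdiagonal} this shows
\begin{equation}\label{eqn:diagonal}
e_\lambda\,d\,e_\lambda=\tfrac n2\,e_\lambda
\end{equation}
modulo infinitely many primes, and hence over $\Q$. The left-hand side is an integer matrix, so $\kappa:=n/2$ is an integer.

We now reduce modulo $2$. Then $h$ is the sum of the $e_\lambda$ with $\lambda$ odd, and $1-h$ is the sum of the others. From \eqref{eqn:offdiagonal} for $p=2$ and \eqref{eqn:diagonal} we get the operator identities
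\[
h\,d\,h=\kappa h,\qquad(1-h)\,d\,(1-h)=\kappa(1-h)\;.
\]
We apply both to the class $1$ and use $d(1)=0$, $d(h)=h$ and $h*h=h$. This yields
\[
h=\kappa h,\qquad0=\kappa(1-h)\;.
\]
Since $N=1$ the class $c_1$ is non-zero modulo $2$. So the first equation says that $\kappa$ is odd and the second one says that $\kappa$ is even, a contradiction.

\subsection*{Case (4)}
Let $X:=q^{-1}a^{*N}\in\D$. Since $\D\cong\Z^r$, the element
\[
\frac1{j!}\,X*(X-1)*\ldots*(X-j+1)
\]
lies in $\D\subset\QH^0(\Z)$. Its component in $q^{-j}\HH^{2Nj}(M;\Q)$ is $q^{-j}a^{Nj}/j!$. So $j!$ divides $a^{Nj}$, contrary to the assumption. This completes the proof of Theorem \ref{thm:applications}.\qed

\end{document}
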